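# Global well-posedness for the two-dimensional primitive equations with temperature and fractional horizontal dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness for the following primitive equations in the channel $\mathbb T\times(0,1)$:
$$
\partial_tu+u\partial_xu+w\partial_zu+\nu\Lambda^\alpha u+\partial_xp=0,\qquad \partial_t\theta+u\partial_x\theta+w\partial_z\theta+\kappa\Lambda^\alpha\theta=0,
$$
where $\partial_zp=\theta$, $\partial_xu+\partial_zw=0$, $\alpha\in(1,2)$, and $\Lambda^\alpha=(-\partial_x^2)^{\alpha/2}$ acts only horizontally. The initial vorticity $\partial_zu_0$ and temperature $\theta_0$ are arbitrary bounded functions. The solution is unique, depends on the data in a Lipschitz way, and is smooth when the data are. The condition $\alpha>1$ is sharp.

## 1. Introduction

Let $v$ be an incompressible velocity field in a smooth bounded plane domain, with vorticity $\omega$. The Euler equations read
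$$
\partial_t\omega+v\cdot\nabla\omega=0 .
$$
By Yudovich's theorem [Y], every bounded initial vorticity generates a unique global solution. In a thin layer, the vertical momentum equation is replaced by hydrostatic balance, and the vertical velocity loses one horizontal derivative. The resulting inviscid system is ill-posed in Sobolev spaces ([R], [HN]). On the other hand, it is globally well-posed with full dissipation [CT], and even with only horizontal viscosity and diffusivity [CLT]. How much horizontal dissipation is needed for a theory of Yudovich type, with the temperature included?

Let $\mathbb T=\mathbb R/\mathbb Z$, $I=(0,1)$ and $\Omega=\mathbb T\times I$. We study the system
$$
\begin{cases}
\partial_tu+u\partial_xu+w\partial_zu+\nu\Lambda^\alpha u+\partial_xp=0,\qquad \partial_zp=\theta,\\
\partial_t\theta+u\partial_x\theta+w\partial_z\theta+\kappa\Lambda^\alpha\theta=0,\\
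\partial_xu+\partial_zw=0,\qquad w|_{z=0,1}=0 .
\end{cases}\tag{1.1}
$$
A Galilean transformation reduces to the case $\int_Iu\,dz=0$. Let $G$ be the inverse of $\partial_z^2$ on $I$ with Dirichlet conditions. In terms of the hydrostatic vorticity $\omega=\partial_zu$, the system becomes
$$
\begin{cases}
\partial_t\omega+u\partial_x\omega+w\partial_z\omega+\nu\Lambda^\alpha\omega=-\partial_x\theta,\\
\partial_t\theta+u\partial_x\theta+w\partial_z\theta+\kappa\Lambda^\alpha\theta=0,\\
(u,w)=(\partial_z\psi,-\partial_x\psi),\qquad \psi=G\omega .
\end{cases}\tag{1.2}
$$
With $\Theta:=\int_0^z\theta\,dz'$, the pressure is $p=\Theta-\int_I(u^2+\Theta)\,dz$. Our standing assumption is

**(H)** $\quad\alpha\in(1,2)$, $\ \nu,\kappa>0$, and $\omega_0,\theta_0\in L^\infty(\Omega)$.

The earlier work on fractional dissipation concerns the case $\theta\equiv0$. Abdo, Lin and Tan [ALT] proved ill-posedness for $\alpha<1$, and near large shear flows for $\alpha=1$. They also proved global well-posedness for $\alpha\ge6/5$. Tan and Ye [TY] lowered this threshold to about $1.1108$. Recently Lin and Tan [LT] reached every $\alpha>1$, for data with
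$$
\omega_0\in L^\infty,\qquad \Lambda^\alpha u_0,\ \Lambda^{\alpha/2}\omega_0,\ \partial_z\omega_0\in L^2 .
$$
Two problems remain.

The first is the temperature. Below $\alpha=3/2$, all these arguments rest on the maximum principle for $\omega$, which the source $\partial_x\theta$ destroys. An $L^2$ bound cannot replace it, since the scaling-critical space for $\omega$ is $L^{1/(\alpha-1)}$. To our knowledge, no large-data global well-posedness result was available for (1.1) with $\alpha<2$.

The second is uniqueness for rough data, already when $\theta\equiv0$. The global strong solutions with bounded vorticity constructed in [ALT] were known to be unique only under the extra condition
$$
\Lambda^{(3-\alpha)/2}\omega\in L^2((0,T)\times\Omega),\tag{1.3}
$$
which is automatic for $\alpha\ge3/2$; see [TY, Remark 1]. The weakening of the assumptions on the data is left open in [LT].

For a Hilbert space $\mathbb H$ and a time interval $J$, put
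$$
\mathcal E_J(\mathbb H):=L^\infty(J\times\mathbb T;\mathbb H)\cap L^2\big(J;H^{\alpha/2}(\mathbb T;\mathbb H)\big).
$$
A weak solution is a distributional solution of (1.2) with $\omega,\theta\in\mathcal E_{[0,T]}(L^2(I))$; see Definition 3.1. The following theorem solves both problems.

**Theorem 1.1.** *Assume* **(H)**.

(i) *System (1.2) has a unique global weak solution with data $(\omega_0,\theta_0)$. For all $t\ge0$ and $q\in[1,\infty)$,*
$$
\|\theta(t)\|_{L^\infty(\Omega)}\le\|\theta_0\|_{L^\infty(\Omega)},\qquad
\|\omega(t)\|_{L^q(\Omega)}\le\|\omega_0\|_{L^\infty(\Omega)}+Cq^{1/\alpha}t^{1-1/\alpha},\tag{1.4}
$$
*where $C=C(\alpha,\nu,\kappa,\|\theta_0\|_{L^\infty})$.*

(ii) *For two such solutions and $t\le T$,*
$$
\|(u-\tilde u,\Theta-\tilde\Theta)(t)\|_{L^\infty_xL^2_z}\le C\,\|(u-\tilde u,\Theta-\tilde\Theta)(0)\|_{L^\infty_xL^2_z},
$$
*where $C$ depends only on $\alpha,\nu,\kappa,T$ and the $L^\infty$ norms of the data in* **(H)**.

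(iii) *If $\omega_0,\theta_0\in C^\infty(\overline\Omega)$, then $\omega,\theta\in C^\infty([0,\infty)\times\overline\Omega)$.*

The proof has two ingredients. The first is an exponential moment bound for $\omega$ that does not depend on the velocity (Lemma 3.4). It comes from the functional $\int(A+\theta^2)e^{\lambda\omega}$. Weighting by a function of a bounded unknown is a known device for parabolic systems; see for example [T]. The second is a trilinear estimate in a norm that combines a supremum with the dissipation integrated against the heat kernel (Lemma 2.2). This norm is of Koch–Tataru type [KT]. The technique of estimating at one point against a stable kernel is also used in [HWW], for linear equations with singular Lévy measures.

**Remark 1.2.** Taking $\theta\equiv0$, we see that the strong solutions of [ALT] are unique for every $\alpha\in(1,2)$, without (1.3). Vortex patches and temperature fronts are admissible data. By the ill-posedness results of [ALT], large-data well-posedness fails for $\alpha\le1$.

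**Remark 1.3.** We do not treat the Coriolis force, three dimensions, or different orders in the two equations. For nonsmooth data with $\theta_0\neq0$, we do not claim that $\omega$ stays in $L^\infty(\Omega)$.

Section 2 contains the estimates for horizontal increments and the heat kernel. Section 3 gives uniform bounds for a regularized system. Section 4 proves stability of weak solutions and then Theorem 1.1.

We use the following notation.

- $A\lesssim B$ means $A\le CB$. Unless stated otherwise, $C$ depends only on $\alpha,\nu,\kappa$.
- $\gamma:=1-1/\alpha>0$ and $F:=(\omega,\theta)$.
- $L^2_z:=L^2(I)$ and $H^k_z:=H^k(I)$. A function on $\Omega$ is viewed as a map from $\mathbb T$ to $L^2_z$.
- For an $\mathbb H$-valued function $g$, $\|g\|$ is the pointwise norm in $\mathbb H$, and $\|g\|_\infty$ is its essential supremum.

## 2. Preliminaries

### 2.1. Increments and first-order pairings

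Let $\mathbb H$ be a real separable Hilbert space. For $f:\mathbb T\to\mathbb H$, set $\delta_hf(x):=f(x+h)-f(x)$. Then
$$
\Lambda^\alpha f=-c_\alpha\,\mathrm{p.v.}\!\int_{\mathbb R}\delta_hf\,\frac{dh}{|h|^{1+\alpha}},\qquad\text{and we define}\qquad
Df:=\Big(c_\alpha\int_{\mathbb R}\|\delta_hf\|^2\frac{dh}{|h|^{1+\alpha}}\Big)^{1/2}.
$$
For smooth functions we have
$$
2\langle f,\Lambda^\alpha f\rangle=\Lambda^\alpha\|f\|^2+(Df)^2,\qquad
\int_{\mathbb T}\langle f,\Lambda^\alpha g\rangle=\frac{c_\alpha}2\int_{\mathbb T}\int_{\mathbb R}\langle\delta_hf,\delta_hg\rangle\frac{dh\,dx}{|h|^{1+\alpha}} .\tag{2.1}
$$
For scalar $f$ and convex $\Phi$, we have $\Lambda^\alpha\Phi(f)\le\Phi'(f)\Lambda^\alpha f$ (see [CC]).

The next lemma splits one derivative between two factors, pointwise in $x$.

**Lemma 2.1.** *Let $a,g\in H^{1/2}(\mathbb T;\mathbb H)$, with $a$ bounded. For every $r>0$,*
$$
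\Big|\int_{\mathbb T}\langle\partial_xa,g\rangle\Big|\le\int_{\mathbb T}\int_{|h|\le r}\|\delta_ha\|\,\|\delta_{-h}g\|\frac{dh\,dx}{h^2}+\frac{\|a\|_\infty}r\int_{\mathbb T}\|g\| .
$$

*Proof.* Put $A_h:=\frac1{2h}\int\langle a(x+h)-a(x-h),g(x)\rangle dx$. By Fourier series, $A_h\to A_0:=\int\langle\partial_xa,g\rangle$ as $h\downarrow0$. Therefore
$$
A_0\log2=\lim_{\varepsilon\downarrow0}\int_\varepsilon^{2\varepsilon}A_h\frac{dh}h=\int_r^{2r}A_h\frac{dh}h+\lim_{\varepsilon\downarrow0}\int_\varepsilon^r(A_h-A_{2h})\frac{dh}h .
$$
For $h\ge r$ we have $|A_h|\le r^{-1}\|a\|_\infty\int\|g\|$. A translation in $x$ gives
$$
4h(A_h-A_{2h})=\int_{\mathbb T}\big(\langle\delta_{-h}a,\delta_hg\rangle-\langle\delta_ha,\delta_{-h}g\rangle\big).
$$
Since $4\log2>1$, the claim follows. ∎

Let $B$ be a bounded trilinear form on a product of Hilbert spaces, let $\phi$ be smooth, and let $a_i\in H^{\alpha/2}(\mathbb T;\mathbb H_i)$. Because $\alpha>1$, the $a_i$ are bounded. We define $\int\phi B(\partial_xa_1,a_2,a_3)$ as the pairing of $\partial_xa_1\in H^{-1/2}$ with $\phi B(\cdot,a_2,a_3)\in H^{1/2}$. The usual product estimate gives
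$$
\Big|\int_{\mathbb T}\phi B(\partial_xa_1,a_2,a_3)\Big|\le C_{\phi,B}\|a_1\|_{H^{1/2}}\big(\|a_2\|_{H^{1/2}}\|a_3\|_\infty+\|a_2\|_\infty\|a_3\|_{H^{1/2}}\big).\tag{2.2}
$$
In particular, the Leibniz rule in $x$ extends to these expressions by density. Also, the pairing depends on $B,a_2,a_3$ only through the functionals $B(\cdot,a_2(x),a_3(x))$. Bilinear forms are included by taking $a_2\equiv1$.

### 2.2. Heat kernel estimates

The heat kernel of $\Lambda^\alpha$ on $\mathbb R$ is comparable to $t(t^{1/\alpha}+|x|)^{-1-\alpha}$ by [BG]. Its logarithmic derivative is $O(t^{-1/\alpha})$ by [BJ]. Summing over periods, the kernel $P_t$ on $\mathbb T$ satisfies, for $\mu\in\{\nu,\kappa\}$,
$$
P_{\mu t}\asymp P_t,\qquad|\partial_xP_{\mu t}|\lesssim t^{-1/\alpha}P_{\mu t},\qquad P_{\mu t}\lesssim1+t^{-1/\alpha}.\tag{2.3}
$$

Let $J=[t_0,t_1]$ and $\tau=t_1-t_0$. A *weight* on $J$ is a function
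$$
\phi(s,y)=P_{t+\delta-s}(x-y),\qquad s\in[t_0,t],
$$
with parameters $t\in J$, $x\in\mathbb T$ and $\delta\in(0,\tau]$. We write $\phi^\mu(s,y):=P_{\mu(t+\delta-s)}(x-y)$. For $g\in\mathcal E_J(\mathbb H)$, define
$$
\|g\|_\phi:=\|g\|_\infty+\Big(\int_{t_0}^t\!\int_{\mathbb T}\phi\,(Dg)^2\Big)^{1/2},\qquad\|g\|_{X_J(\mathbb H)}:=\sup_\phi\|g\|_\phi .
$$
Each $\|g\|_\phi$ is finite, but the supremum may be infinite. We record three properties.

- By the semigroup property, allowing all $\delta>0$ does not change the supremum. Hence the norm is monotone in $J$ and subadditive over adjacent intervals.
- Averaging over $x$ shows that it controls the norm of $\mathcal E_J$.
- Bounded linear maps of $\mathbb H$, and convolutions in $x$ with probability densities, act boundedly on $X_J$.

**Lemma 2.2.** *Let $\tau\le1$ and $a_i\in\mathcal E_J(\mathbb H_i)$. For every weight $\phi$ and $\mu\in\{\nu,\kappa\}$,*
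$$
\int_{t_0}^t\Big|\int_{\mathbb T}\phi^\mu B(\partial_xa_1,a_2,a_3)\Big|ds\lesssim\tau^\gamma\|B\|\,\|a_1\|_\phi\big(\|a_2\|_\phi\|a_3\|_\infty+\|a_2\|_\infty\|a_3\|_\phi\big).
$$

*Proof.* Assume $\|B\|=1$. Fix $s$, and put $r=(t+\delta-s)^{1/\alpha}$ and $g=\phi^\mu B(\cdot,a_2,a_3)$. For $|h|\le r$, (2.3) gives $\phi^\mu(s,y-h)\lesssim\phi(s,y)$ and $|\delta_{-h}\phi^\mu|\lesssim|h|\phi/r$. Thus
$$
\|\delta_{-h}g\|\lesssim\phi\Big(\|\delta_{-h}a_2\|\|a_3\|_\infty+\|a_2\|_\infty\|\delta_{-h}a_3\|+\frac{|h|}r\|a_2\|_\infty\|a_3\|_\infty\Big).
$$
In this range $h^{-2}\le r^{\alpha-1}|h|^{-1-\alpha}$, and $\int_{|h|\le r}(h/r)^2|h|^{-1-\alpha}dh\lesssim r^{-\alpha}$. Set $D_ra:=Da+r^{-\alpha/2}\|a\|_\infty$. Lemma 2.1 and the Cauchy–Schwarz inequality in $h$ yield
$$
\Big|\int_{\mathbb T}\phi^\mu B(\partial_xa_1,a_2,a_3)\Big|\lesssim r^{\alpha-1}\int_{\mathbb T}\phi\,D_ra_1\big(D_ra_2\,\|a_3\|_\infty+\|a_2\|_\infty D_ra_3\big).
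$$
Since $r^{\alpha-1}\le(2\tau)^\gamma$ and $\int_{t_0}^tr^{-1}ds\lesssim\tau^\gamma$, we have
$$
\int_{t_0}^tr^{\alpha-1}\int_{\mathbb T}\phi\,(D_ra)^2\,dy\,ds\lesssim\tau^\gamma\|a\|_\phi^2 .
$$
The Cauchy–Schwarz inequality in $(s,y)$ finishes the proof. ∎

**Lemma 2.3.** *Let $g\in\mathcal E_J(\mathbb H)$ be weakly continuous in time with values in $L^2(\mathbb T;\mathbb H)$. Suppose that $\partial_tg+\mu\Lambda^\alpha g=N$. Here $N$ is a finite sum of terms $\Pi(\partial_xa,b)$, with $\Pi$ bounded bilinear and $a,b\in\mathcal E_J$. Then for every weight,*
$$
\int_{\mathbb T}\phi^\mu\|g\|^2\Big|_{s=t_0}^{s=t}+\mu\int_{t_0}^t\!\int_{\mathbb T}\phi^\mu(Dg)^2=2\int_{t_0}^t\!\int_{\mathbb T}\phi^\mu\langle N,g\rangle .\tag{2.4}
$$
*Consequently,*
$$
\|g\|_{X_J}^2\lesssim\|g(t_0)\|_\infty^2+\sup_\phi\Big|\int_{t_0}^t\!\int_{\mathbb T}\phi^\mu\langle N,g\rangle\Big| .\tag{2.5}
$$

*Proof.* For smooth $g$, (2.4) follows from (2.1) and $\partial_s\phi^\mu=\mu\Lambda^\alpha\phi^\mu$.

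In general, $N\in L^1(J;H^{-\alpha/2})$ by (2.2). Let $\varrho_n$ be even mollifiers in $x$. Then $g_n=\varrho_n*g$ is absolutely continuous in time and smooth in $x$. So it satisfies (2.4) with right side $2\iint\langle N,\varrho_n*(\phi^\mu g_n)\rangle$.

For almost every $s$, we have $\varrho_n*(\phi^\mu g_n)\to\phi^\mu g$ in $H^{\alpha/2}$. The $L^\infty$ and $H^{1/2}$ norms of this function are bounded by a constant times those of $g$. Hence (2.2) gives an integrable majorant, and we may pass to the limit. The left side converges because $g_n\to g$ in $L^2(J;H^{\alpha/2})$, and in $L^2$ at each time.

To obtain (2.5), use $\phi\lesssim\phi^\mu$ for the dissipation, and let $\delta\downarrow0$ in the term at time $t$. ∎

## 3. A priori estimates for the primitive equations

For $f\in\{\omega,\theta\}$, we write the equation for $f$ as
$$
\partial_tf+\partial_x(uf)-\partial_z(f\partial_x\psi)+\mu_f\Lambda^\alpha f=\partial_x\sigma_f,\tag{3.1}
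$$
where $(\mu_\omega,\sigma_\omega)=(\nu,-\theta)$ and $(\mu_\theta,\sigma_\theta)=(\kappa,0)$.

**Definition 3.1 (Weak solutions).** A weak solution on $[0,T]$ is a pair $\omega,\theta\in\mathcal E_{[0,T]}(L^2_z)$, weakly continuous in time with values in $L^2(\Omega)$, that satisfies (3.1) in distributions on $(0,T)\times\Omega$. Here $\psi=G\omega$ and $u=\partial_z\psi$, and $f\partial_x\psi$ is defined by the duality between $H^{1/2}$ and $H^{-1/2}$ in $x$.

Test functions in $C^\infty(\overline\Omega)$ are then also allowed. Indeed, let $\chi_\varepsilon(z)$ cut off an $\varepsilon$-neighbourhood of $\partial I$. Since $|G\omega(z)|\le\min(z,1-z)\|\omega\|_{L^2_z}$, the operator $\chi_\varepsilon'G$ has norm $O(\varepsilon^{1/2})$ on $L^2_z$. So the term containing $\chi'_\varepsilon$ tends to zero.

Fix a probability density $\rho\in C_c^\infty(0,1)$. For $\varepsilon\in(0,1/2)$, let
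$$
S_\varepsilon f(z):=\int_0^1f\big((1-\varepsilon)z+\varepsilon y\big)\rho(y)\,dy=\int_Ik_\varepsilon(z,z')f(z')\,dz',
$$
where $k_\varepsilon(z,z')=\varepsilon^{-1}\rho\big((z'-(1-\varepsilon)z)/\varepsilon\big)$. The norm of $S_\varepsilon$ on $W^{k,q}(I)$ is at most $(1-\varepsilon)^{-1/q}$. Both $S_\varepsilon$ and its adjoint tend strongly to the identity on $L^2_z$.

Let $R_\varepsilon$ be $S_\varepsilon$ followed by convolution in $x$ with $\varepsilon^{-1}\rho(\cdot/\varepsilon)$. The *regularized system* is (1.2) with $\psi=GR_\varepsilon\omega$ and initial data $R_\varepsilon F_0$.

**Lemma 3.2.** *The regularized system has a solution $F^\varepsilon\in C^\infty([0,\infty)\times\overline\Omega)$, and $|\theta^\varepsilon|\le\|\theta_0\|_{L^\infty(\Omega)}$.*

*Proof.* Take a linear extension operator from $\overline\Omega$ to the torus $\mathbb T\times(\mathbb R/3\mathbb Z)$ that is bounded in every $C^m$. Extend the data. On the torus, use the extension of $GR_\varepsilon(\omega|_\Omega)$ as stream function. Its $C^m$ norm is at most $C_{m,\varepsilon}\|\omega\|_{L^2}$.

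In energy estimates of any order, the source $\partial_x\theta$ costs half a horizontal derivative on each factor. Since $\alpha>1$, the dissipation absorbs this loss. Galerkin approximations therefore satisfy
$$
\tfrac d{dt}\|F\|_{L^2}^2\lesssim\|F\|_{L^2}^2,\qquad\tfrac d{dt}\|F\|_{H^m}^2\le C_{m,\varepsilon}(1+\|F\|_{L^2})\|F\|_{H^m}^2 .
$$
This gives a global smooth solution, which we restrict to $\overline\Omega$. Since $w=0$ on $\partial\Omega$, each integral $\int_\Omega\theta^{2n}$ is nonincreasing. The bound on $\theta^\varepsilon$ follows. ∎

This section is devoted to the following bounds.

**Theorem 3.3.** *Under* **(H)**, *the following hold uniformly in $\varepsilon$, for every $T>0$.*

(a) *$F^\varepsilon$ satisfies (1.4).*

(b) *$\|F^\varepsilon\|_{X_{[0,T]}(L^2_z)}\le C(\alpha,\nu,\kappa,T,\|F_0\|_{L^\infty(\Omega)})$.*

(c) *If $F_0\in C^\infty(\overline\Omega)$, then $\partial_x^jF^\varepsilon$ is bounded in $X_{[0,T]}(H^k_z)$ for all $j,k\ge0$.*

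We drop the superscript $\varepsilon$ in the proofs.

### 3.1. Bounded data

The next lemma replaces the maximum principle for the vorticity.

**Lemma 3.4.** *Let $(u,w)$ be any smooth divergence-free field with $w|_{z=0,1}=0$. Let $(\omega,\theta)$ be a smooth solution of the first two equations of (1.2), with $|\theta|\le M$. There is $C=C(\alpha,\nu,\kappa,M)$ such that for all $\lambda\in\mathbb R$,*
$$
\int_\Omega e^{\lambda\omega(t)}\le Ce^{C|\lambda|^{1/\gamma}t}\int_\Omega e^{\lambda\omega(0)} .
$$

*Proof.* Let $\lambda\ne0$ and $\eta=e^{\lambda\omega/2}$. In this proof $D$ acts on scalar functions, at each fixed $z$. By convexity and (2.1),
$$
\lambda\eta^2\Lambda^\alpha\omega\ge2\eta\Lambda^\alpha\eta=\Lambda^\alpha\eta^2+(D\eta)^2 .
$$
Hence
$$
\begin{aligned}
(\partial_t+u\partial_x+w\partial_z)\eta^2&\le-\nu\Lambda^\alpha\eta^2-\nu(D\eta)^2-\lambda\eta^2\partial_x\theta,\\
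(\partial_t+u\partial_x+w\partial_z)\theta^2&=-\kappa\Lambda^\alpha\theta^2-\kappa(D\theta)^2 .
\end{aligned}
$$
Set
$$
L:=(\nu+\kappa)M+1,\qquad A:=\nu^{-1}(L^2/\kappa+2LM),\qquad E(t):=\int_\Omega(A+\theta^2)\eta^2 .
$$
The transport terms integrate to zero. With $a:=A\theta+\theta^3/3$, we obtain
$$
E'+\nu A\int_\Omega(D\eta)^2+\kappa\int_\Omega\eta^2(D\theta)^2\le-(\nu+\kappa)\int_\Omega\theta^2\Lambda^\alpha\eta^2-\lambda\int_\Omega\eta^2\partial_xa .\tag{3.2}
$$

We have $|\delta_{\pm h}\eta^2|\le2\eta|\delta_{\pm h}\eta|+|\delta_{\pm h}\eta|^2$ and $|\delta_h\theta|\le2M$. So, for either sign,
$$
c_\alpha\int_{\mathbb R}|\delta_h\theta|\,|\delta_{\pm h}\eta^2|\frac{dh}{|h|^{1+\alpha}}\le Z:=2\eta\,D\theta\,D\eta+2M(D\eta)^2 .
$$
Since $|\delta_h\theta^2|\le2M|\delta_h\theta|$, (2.1) gives
$$
\Big|\int_\Omega\theta^2\Lambda^\alpha\eta^2\Big|\le M\int_\Omega Z .
$$
Since $|\delta_ha|\le(A+M^2)|\delta_h\theta|$, Lemma 2.1 gives, for every $r>0$,
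$$
\Big|\lambda\int_\Omega\eta^2\partial_xa\Big|\le|\lambda|(A+M^2)\Big(\frac{r^{\alpha-1}}{c_\alpha}\int_\Omega Z+\frac Mr\int_\Omega\eta^2\Big).
$$
Choose $r$ by $|\lambda|(A+M^2)r^{\alpha-1}=c_\alpha$. The right side of (3.2) is then at most $L\int_\Omega Z+C|\lambda|^{1/\gamma}E$.

By Young's inequality and the choice of $A$,
$$
LZ\le\kappa\eta^2(D\theta)^2+\nu A(D\eta)^2 .
$$
Thus $E'\le C|\lambda|^{1/\gamma}E$. Finally, $A\le A+\theta^2\le A+M^2$, and the lemma follows. ∎

*Proof of Theorem 3.3 (a).* Put $Y=(|\omega(t)|-\|\omega_0\|_{L^\infty(\Omega)})_+$. Lemma 3.4, applied with $\pm\lambda$, gives
$$
\int_\Omega e^{\lambda Y}\le Ce^{C\lambda^{1/\gamma}t},\qquad\lambda>0 .
$$
Use $Y^q\le(q/\lambda)^qe^{\lambda Y}$ with $\lambda=(q/t)^\gamma$. We get $\|Y\|_{L^q}\le Cq^{1/\alpha}t^\gamma$, which proves (1.4). ∎

*Proof of Theorem 3.3 (b).* Here constants also depend on $T$ and $\|F_0\|_{L^\infty(\Omega)}$. Fix $q>1/(\alpha-1)$, and let $J\subset[0,T]$ have length at most $1$. By (a), the functions $\omega,\theta,u$ are bounded in $L^{3q}(\Omega)$, uniformly on $[0,T]$.

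For $f\in\{\omega,\theta\}$, incompressibility and the boundary condition give
$$
2\langle u\partial_xf+w\partial_zf,f\rangle_{L^2_z}=\partial_x\int_Iuf^2dz .
$$
By (2.3) and interpolation between $L^1$ and $L^\infty$,
$$
\|\partial_y\phi^\mu(s)\|_{L^{q'}}\lesssim(t+\delta-s)^{-(1+1/q)/\alpha}.
$$
The contribution of the transport term to (2.5) is therefore bounded by a constant times
$$
\int_{t_0}^t(t-s)^{-(1+1/q)/\alpha}\|u\|_{L^{3q}}\|f\|_{L^{3q}}^2\,ds\lesssim1,
$$
because $1+1/q<\alpha$. This gives $\|\theta\|_{X_J}\lesssim1$. For $\omega$, we estimate the source by Lemma 2.2 and find
$$
\|\omega\|_{X_J}^2\lesssim\|\omega(t_0)\|_{L^\infty_xL^2_z}^2+1+\|\theta\|_{X_J}\|\omega\|_{X_J}.
$$
The left side is finite because the solution is smooth. Hence $\|\omega\|_{X_J}\lesssim1+\|\omega(t_0)\|_{L^\infty_xL^2_z}$. Covering $[0,T]$ by consecutive intervals proves (b). ∎

### 3.2. Smooth data

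Write $\|\cdot\|_k$ for the norm of $X_J(H^k_z)$, and set
$$
\mathcal T(a,f):=\partial_zGa\,\partial_xf-\partial_xGa\,\partial_zf .
$$
The transport term of the regularized system is $\mathcal T(R_\varepsilon\omega,f)$.

**Lemma 3.5.** *Let $k\ge1$ and $\tau\le1$. For smooth $a,f,g$ and every weight, with constants depending also on $k$,*
$$
\Big|\iint\phi^\mu\langle\mathcal T(a,f),g\rangle_{H^k_z}\Big|\lesssim\tau^\gamma\|a\|_k\|f\|_{k+1}\|g\|_k,\tag{3.3}
$$
$$
\Big|\iint\phi^\mu\langle\mathcal T(a,f),f\rangle_{H^k_z}\Big|\lesssim\tau^\gamma\big(\|a\|_{k-1}\|f\|_k+\|a\|_k\|f\|_{k-1}\big)\|f\|_k .\tag{3.4}
$$

*Proof.* The operator $G$ maps $H^k_z$ to $H^{k+2}_z$, and $H^k_z$ is an algebra. So (3.3) follows from Lemma 2.2.

For (3.4), expand $\langle\partial_z^m\mathcal T(a,f),\partial_z^mf\rangle$ for $m\le k$. Since $Ga$ vanishes on $\partial I$, the term with $m+1$ vertical derivatives on $f$ is
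$$
-\langle\partial_xGa\,\partial_z^{m+1}f,\partial_z^mf\rangle=\tfrac12\langle\partial_x\partial_zGa\,\partial_z^mf,\partial_z^mf\rangle .
$$
The other terms are multiples of
$$
\langle\partial_z^{i+1}Ga\,\partial_x\partial_z^{m-i}f,\partial_z^mf\rangle\quad(0\le i\le m),\qquad
\langle\partial_x\partial_z^iGa\,\partial_z^{m-i+1}f,\partial_z^mf\rangle\quad(1\le i\le m).
$$
Now use $\|\partial_z^{i+1}Ga\|_{L^\infty(I)}\lesssim\|a\|_{H^i_z}$. The term of the first kind with $i=m=k$ is a bounded trilinear form on $H^k_z\times L^2_z\times H^k_z$. All the others are bounded on $H^{k-1}_z\times H^k_z\times H^k_z$. Each contains exactly one horizontal derivative, so Lemma 2.2 applies. ∎

*Proof of Theorem 3.3 (c).* Constants may now depend on $j,k,T,F_0$, but not on $\varepsilon$. The data $R_\varepsilon F_0$ are uniformly bounded in every $C^m$.

First let $j=0$, and argue by induction on $k$. The case $k=0$ is (b). For $k\ge1$, (2.5), (3.4) and Lemma 2.2 for the source give
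$$
\|F\|_k^2\lesssim\|F(t_0)\|_{L^\infty_xH^k_z}^2+\tau^\gamma(1+\|F\|_{k-1})\|F\|_k^2 .
$$
By induction, $\|F\|_{k-1}$ is bounded for all $J\subset[0,T]$. So the last term can be absorbed for some $\tau>0$ independent of $\varepsilon$ and $t_0$. Finitely many steps cover $[0,T]$.

Next let $j,k\ge1$, and assume the claim for all smaller $j$ and all $k$. We have
$$
\partial_x^j\mathcal T(R_\varepsilon\omega,f)=\sum_{l=0}^j\binom jl\mathcal T(R_\varepsilon\partial_x^l\omega,\partial_x^{j-l}f).
$$
Apply (3.4) to the term $l=0$ and (3.3) to the others. Every norm that appears, except $\|\partial_x^jF\|_k$, is bounded by the induction hypothesis. That norm appears at most twice in each term. Hence
$$
\|\partial_x^jF\|_k^2\lesssim\|\partial_x^jF(t_0)\|_{L^\infty_xH^k_z}^2+\tau^\gamma\big(1+\|\partial_x^jF\|_k^2\big),
$$
and we conclude as before. ∎

## 4. Proof of Theorem 1.1

Definition 3.1 does not require the $X_J$ norm to be finite. We first show that this is automatic, by a commutator argument in the manner of DiPerna and Lions [DL].

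**Lemma 4.1.** *There is $c_1=c_1(\alpha,\nu,\kappa)\in(0,1]$ with the following property. Let $F$ be a weak solution on $[0,T]$, and let $K\ge1+\|F\|_{L^\infty([0,T]\times\mathbb T;L^2_z)}$. Then $\|F\|_{X_J(L^2_z)}\lesssim K$ whenever $J\subset[0,T]$ and $K|J|^\gamma\le c_1$.*

*Proof.* Write $S=S_\varepsilon$, and let $S'$ be the operator with kernel $\partial_{z'}k_\varepsilon(z,z')$. For $f\in\{\omega,\theta\}$, testing (3.1) against $k_\varepsilon$ shows that
$$
\partial_tSf+\mu_f\Lambda^\alpha Sf=N:=-S(f\partial_xu)-S(u\partial_xf)-S'(f\partial_x\psi)+\partial_xS\sigma_f .
$$
For fixed $\varepsilon$, Lemma 2.3 applies.

Since $\partial_zk_\varepsilon=-(1-\varepsilon)\partial_{z'}k_\varepsilon$, we have $S'f=-(1-\varepsilon)^{-1}\partial_zSf$. Thus, for $\zeta\in H^2_z$ vanishing on $\partial I$,
$$
\langle S'(\zeta f),Sf\rangle=\frac1{2(1-\varepsilon)}\langle\zeta'Sf,Sf\rangle+\big\langle S'(\zeta f)-\zeta S'f,\,Sf\big\rangle .
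$$
The kernel of the commutator in the last term is bounded by $C\varepsilon^{-1}\|\zeta'\|_{L^\infty}\mathbf 1_{|z-z'|\le\varepsilon}$. Its norm on $L^2_z$ is therefore at most $C\|\zeta'\|_{L^\infty}$.

The operator $\partial_zG$ is bounded from $L^2_z$ to $L^\infty(I)$. It follows that $\langle N,Sf\rangle$ is a sum of expressions $B(\partial_xa_1,a_2,a_3)$, with $a_1,a_3\in\{\omega,\theta\}$ and $a_2\in\{\omega,\theta,1\}$. The forms $B$ are bounded with respect to the $L^2_z$ norms, uniformly in $\varepsilon$.

Fix a weight $\phi$. By (2.4) and Lemma 2.2,
$$
\int_{t_0}^t\!\int_{\mathbb T}\phi\,(DSf)^2\lesssim K^2+|J|^\gamma K\|F\|_\phi^2 .
$$
Let $\varepsilon\to0$ and sum over $f$. This gives $\|F\|_\phi^2\lesssim K^2+|J|^\gamma K\|F\|_\phi^2$. Since $\|F\|_\phi<\infty$, the last term can be absorbed when $c_1$ is small. Taking the supremum over $\phi$ proves the lemma. ∎

**Lemma 4.2.** *Let $F$ and $\tilde F$ be weak solutions on $[0,T]$, and let $K$ be as in Lemma 4.1 for both. Then $V:=(u-\tilde u,\Theta-\tilde\Theta)$ satisfies*
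$$
\|V(t)\|_{L^\infty_xL^2_z}\le Ce^{CK^{1/\gamma}t}\|V(0)\|_{L^\infty_xL^2_z},\qquad t\in[0,T].
$$

*Proof.* Let $\mathbb P$ be the orthogonal projection of $L^2_z$ onto functions of mean zero. Test (3.1) with $\chi(x)\int_z^1\zeta$, for smooth $\chi$ and $\zeta$. Using $u\omega=\partial_z(u^2/2)$ and $\mathbb Pu=u$, we obtain
$$
\begin{aligned}
\partial_tu+\nu\Lambda^\alpha u&=\mathbb P\big(-\tfrac12\partial_xu^2+\omega\partial_x\psi-\partial_x\Theta\big),\\
\partial_t\Theta+\kappa\Lambda^\alpha\Theta&=-\partial_x\int_0^zu\theta\,dz'+\theta\partial_x\psi .
\end{aligned}
$$
Write $V=(U,Q)$ and $\Psi=\psi-\tilde\psi=\int_0^zU\,dz'$. Subtract the equations, and use
$$
\int_0^z\tilde u\,\partial_zQ\,dz'=\tilde uQ-\int_0^z\tilde\omega Q\,dz' .
$$
This gives
$$
\begin{aligned}
\partial_tU+\nu\Lambda^\alpha U&=\mathbb P\Big(-\tfrac12\partial_x\big((u+\tilde u)U\big)+\omega\partial_x\Psi+\partial_x\tilde\psi\,\partial_zU-\partial_xQ\Big),\\
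\partial_tQ+\kappa\Lambda^\alpha Q&=-\partial_x\Big(\tilde uQ+\int_0^z(U\theta-\tilde\omega Q)\,dz'\Big)+\theta\partial_x\Psi+\partial_x\tilde\psi\,\partial_zQ .
\end{aligned}
$$
Since $\partial_zV=F-\tilde F\in\mathcal E_J(L^2_z)$, Lemma 2.3 applies to both equations.

Pair them in $L^2_z$ with $U$ and $Q$, respectively. The projection drops out. The vertical derivatives disappear as well, because
$$
\langle\partial_x\tilde\psi\,\partial_zg,g\rangle=-\tfrac12\langle g\,\partial_x\tilde u,g\rangle,\qquad g\in\{U,Q\}.
$$
After applying the Leibniz rule in $x$, every term is a trilinear form with exactly one horizontal derivative. Two of its arguments are components of $V$. The third is a component of $F$ or $\tilde F$, or the constant $1$. These forms are bounded with respect to the $L^2_z$ norms, since
$$
\|u\|_{L^\infty(I)}\lesssim\|\omega\|_{L^2_z},\qquad\|\Psi\|_{L^\infty(I)}\le\|U\|_{L^2_z},\qquad\Big\|\int_0^zfg\Big\|_{L^\infty(I)}\le\|f\|_{L^2_z}\|g\|_{L^2_z}.
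$$

Let $K|J|^\gamma\le c_1$. By Lemma 4.1, $\|F\|_{X_J}+\|\tilde F\|_{X_J}\lesssim K$. In particular $\|V\|_{X_J}<\infty$. Now (2.5) and Lemma 2.2 yield
$$
\|V\|_{X_J}^2\lesssim\|V(t_0)\|_{L^\infty_xL^2_z}^2+|J|^\gamma K\|V\|_{X_J}^2 .
$$
So $\|V\|_{X_J}\lesssim\|V(t_0)\|_{L^\infty_xL^2_z}$ when $|J|$ is a small multiple of $K^{-1/\gamma}$. By weak continuity, this bounds $V$ at every time in $J$. Iteration proves the claim. ∎

*Proof of Theorem 1.1.*

*Step 1: existence.* By Theorem 3.3 (b), the family $F^\varepsilon$ is bounded in $\mathcal E_{[0,T]}(L^2_z)$ for every $T$. For $\varphi\in C^\infty(\overline\Omega)$, equation (3.1) and interpolation give
$$
\Big|\frac d{dt}\int_\Omega F^\varepsilon\varphi\Big|\le C\big(1+\|F^\varepsilon\|_{H^{1/2}(\mathbb T;L^2_z)}^2\big)\le C\big(1+\|F^\varepsilon\|_{H^{\alpha/2}(\mathbb T;L^2_z)}^{2/\alpha}\big),
$$
with $C$ independent of $\varepsilon$. The right side is bounded in $L^\alpha(0,T)$, so these integrals are equicontinuous in time.

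Along a subsequence, $F^\varepsilon(t)\rightharpoonup F(t)$ in $L^2(\Omega)$, locally uniformly in $t$. The convergence also holds weakly in $L^2(0,T;H^{\alpha/2}(\mathbb T;L^2_z))$. The limit is weakly continuous, belongs to $\mathcal E_{[0,T]}$, and has initial value $F_0$. It satisfies (1.4) by lower semicontinuity.

We also have $R_\varepsilon\omega^\varepsilon(t)\rightharpoonup\omega(t)$ for each $t$. The operator $G:L^2_z\to H^1_z$ is compact. Hence each horizontal Fourier coefficient of $\psi^\varepsilon$ converges strongly in $L^2(0,T;H^1_z)$. The modes with $|n|>n_0$ have norm $O(n_0^{(1-\alpha)/2})$ in $L^2(0,T;H^{1/2}(\mathbb T;H^1_z))$, uniformly in $\varepsilon$. So $\psi^\varepsilon\to G\omega$ strongly in that space.

Each nonlinear term in (3.1) thus pairs a strongly convergent factor with a weakly convergent one. Therefore $F$ is a global weak solution.

*Step 2: uniqueness and stability.* If two weak solutions have the same data, Lemma 4.2 gives $u=\tilde u$ and $\Theta=\tilde\Theta$. Differentiating in $z$ gives $F=\tilde F$, which completes (i). By Theorem 3.3 (b), the number $K$ is controlled by $T$ and the $L^\infty$ norms of the data. So Lemma 4.2 also gives (ii).

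*Step 3: smoothness.* If $F_0$ is smooth, Theorem 3.3 (c) bounds all spatial derivatives of $F^\varepsilon$ on $[0,T]\times\overline\Omega$, uniformly in $\varepsilon$. The limit inherits these bounds, and (1.2) then bounds the time derivatives successively. This proves (iii). ∎

## References

[ALT] E. Abdo, Q. Lin and C. Tan, Well-posedness and ill-posedness of the primitive equations with fractional horizontal dissipation. arXiv:2508.12883.

[BG] R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes. *Trans. Amer. Math. Soc.* **95** (1960), 263–273.

[BJ] K. Bogdan and T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. *Comm. Math. Phys.* **271** (2007), 179–198.

[CC] A. Córdoba and D. Córdoba, A maximum principle applied to quasi-geostrophic equations. *Comm. Math. Phys.* **249** (2004), 511–528.

[CLT] C. Cao, J. Li and E. S. Titi, Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion. *Comm. Pure Appl. Math.* **69** (2016), 1492–1531.

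[CT] C. Cao and E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics. *Ann. of Math.* **166** (2007), 245–267.

[DL] R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces. *Invent. Math.* **98** (1989), 511–547.

[HN] D. Han-Kwan and T. T. Nguyen, Ill-posedness of the hydrostatic Euler and singular Vlasov equations. *Arch. Ration. Mech. Anal.* **221** (2016), 1317–1344.

[HWW] Z. Hao, Z. Wang and M. Wu, Schauder's estimates for nonlocal equations with singular Lévy measures. arXiv preprint, 2020.

[KT] H. Koch and D. Tataru, Well-posedness for the Navier–Stokes equations. *Adv. Math.* **157** (2001), 22–35.

[LT] Q. Lin and C. Tan, Global well-posedness for the 2D primitive equations with subcritical horizontal dissipation. arXiv:2610.04840.

[R] M. Renardy, Ill-posedness of the hydrostatic Euler and Navier–Stokes equations. *Arch. Ration. Mech. Anal.* **194** (2009), 877–886.

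[T] Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria. *J. Math. Anal. Appl.* **381** (2011), 521–529.

[TY] C. Tan and Z. Ye, Global well-posedness of the 2D primitive equations with fractional horizontal dissipation. arXiv:2511.02723.

[Y] V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid. *USSR Comput. Math. Math. Phys.* **3** (1963), 1407–1456.
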